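\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{Skew localizer and Schur complements for real index pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\maketitle

\begin{abstract}
Doll and Schulz-Baldes proved that each of the $16$ real index pairings with values in $\ZM_2$ can be read off from the Pfaffian of a finite matrix, the skew localizer, and that a determinant suffices in $8$ cases. This note gives a short, self-contained proof that handles all cases at once and uses neither spectral flow, $\ZM_2$-flows nor $K$-theory. A Schur complement produces a self-adjoint unitary matrix which retains the kernel of the index pairing exactly. Two line segments of invertible matrices join it to the localizer. The argument applies to a range of parameters containing the original one, and it also yields the half-signature formula for complex pairings.
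\end{abstract}

\section{Introduction}
\label{sec-intro}

The spectral localizer of Loring and Schulz-Baldes \cite{Lor,LS1,LS2} expresses the index of a Fredholm operator through the signature of a finite matrix. Real symmetries can force this index to vanish while protecting the parity of the dimension of the kernel. This happens for $16$ of the $64$ real index pairings classified in \cite{GS}. Following formulas proposed for special cases in \cite{Lor,LS1}, Doll and Schulz-Baldes \cite{DS} showed that in all $16$ cases the parity is determined by the Pfaffian of a real skew-adjoint form of the localizer. The purpose of this note is to give a simpler proof of their theorem.

\vspace{.2cm}

The proof in \cite{DS} first converts the $\ZM_2$-index into an orientation flow or a half-spectral flow, building on the theory of \cite{CPS}. It then deforms paths of Fredholm operators in four separate families of cases, decouples a large finite volume from its complement, and adapts earlier arguments to return to the prescribed volume. We are not aware of another proof covering all $16$ cases. For complex pairings there are several, based on $K$-theory \cite{LS1,LS2}, on $E$- and $KK$-theory \cite{LM,Kaa,vdD}, or on spectral flow \cite{LS3,LSS,DSW,SB}. The most elementary one known to us is due to Berkolaiko, Shapiro and White \cite{BSW} and concerns lattice models in dimensions one and two. It also passes through a spectral flow in infinite dimension and a decoupling at large volume. Both \cite{BSW} and \cite{vdD} leave the extension of their methods to the real cases open.

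\vspace{.2cm}

The argument below deforms only finite matrices, and the volume stays fixed throughout. Its sole topological ingredient is that a continuous, nowhere vanishing Pfaffian keeps its sign. No result from the papers above is assumed, not even the invertibility of the localizer. The $\ZM_2$-flow formulas, which form a separate part of \cite{DS}, are neither used nor reproved.

\subsection{$\ZM_2$-indices via the skew localizer}

Every spectral localizer has the form $L_\kappa=\kappa D+K$. Here $D$ is a Dirac operator, $K$ is a bounded invertible operator built from the Hamiltonian, and the anticommutator $\{D,K\}=DK+KD$ is bounded. A subscript $\rho$ will denote compression to the spectral subspace $|D|\leq\rho$. In each of the $16$ cases there is a real structure for which $\imath D$ and $\imath K$ are real, where $\imath=\sqrt{-1}$. If $T$ is the Fredholm operator of the pairing, the formula to be proved (Theorem~\ref{theo-main}) reads, in a real orthonormal basis,
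$$
(-1)^{\dim\Ker(T)}\;=\;\sgn\big(\Pf(\imath L_{\kappa,\rho})\big)\,\sgn\big(\Pf(\imath D_\rho)\big)\;.
$$

\subsection{Outline of the argument}

Let $\Phi=\sgn(D)$ and $G=\sgn(K)$. The kernel of $\Phi+G$ is isomorphic to $\Ker(T)\oplus\Ker(T^*)$. Eliminating the subspace $|D|>\rho$ from the equation $(\Phi+G)u=0$ leaves a matrix equation $(\Phi_\rho+W)v=0$, in which $W$ is again a self-adjoint unitary. For two such matrices, the dimension of the kernel of the sum determines the relative sign of the Pfaffians. It remains to connect $W$ to the localizer, and this is done by the two segments
$$
\kappa D_\rho+K_\rho\;\longrightarrow\;\kappa D_\rho+g\,G_\rho\;\longrightarrow\;W\;,
\qquad g=\|K^{-1}\|^{-1}\;.
$$
The first is invertible by a gap estimate. The second is invertible because its endpoints have a positive anticommutator.

\vspace{.2cm}

Several ingredients are borrowed. The description of an index by a pair of projections goes back to \cite{ASS}. Passing to $\Phi$ and $G$, and splitting $\Ker(\Phi+G)$ into joint eigenspaces, is how \cite{BSW} treats the even and odd complex cases together. Lemma~\ref{lem-Pf} is a finite-dimensional fact known from \cite{CPS}, and Lemma~\ref{lem-sign} is a standard resolvent computation. It is classical that Schur complements preserve kernels and that feedback reductions of unitaries are unitary; see \cite{CGG} for an application to symmetry indices of quantum walks. The gap estimate squares the localizer as in \cite{LS1,LS2}, but replaces the tapering function and Fourier analysis used there by the argument behind the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. What appears to be new is this form of the gap estimate and, above all, the direct comparison of the localizer with $W$ in Proposition~\ref{prop-Schur}.

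\subsection{Structure of the article}

Sections~\ref{sec-complex} and \ref{sec-real} recall the setting of \cite{DS}. Section~\ref{sec-reduction} contains all of the analysis and makes no reference to symmetries. Section~\ref{sec-skew} states and proves the Pfaffian formula and deduces the determinant formulas.

\section{Review of complex index pairings}
\label{sec-complex}

Let $\Hh$ be a complex Hilbert space and $\Kk=\Hh\oplus\Hh$. An {\it odd pairing} is given by a bounded invertible operator $A$ and a self-adjoint operator $D_0$ with compact inverse on $\Hh$. With $U=A|A|^{-1}$ and $E=\chi(D_0\geq0)$, set
$$
D=\begin{pmatrix}D_0&0\\0&-D_0\end{pmatrix},\qquad
K=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
T=EUE+\one-E\;.
$$
An {\it even pairing} is given by a bounded invertible $H=H^*$ and a closed, densely defined $D_0$ with compact inverse, which need not be normal. With $P=\chi(H\leq0)$ and $F=D_0|D_0|^{-1}$, set
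$$
D=\begin{pmatrix}0&D_0^*\\D_0&0\end{pmatrix},\qquad
K=\begin{pmatrix}-H&0\\0&H\end{pmatrix},\qquad
T=PFP+\one-P\;.
$$
In both cases the usual commutator condition of an unbounded Fredholm module is imposed: $K$ leaves $\Dom(D)$ invariant and $\{D,K\}$ extends to a bounded operator. Put
$$
g=\|K^{-1}\|^{-1}\;,\qquad c=\|\{D,K\}\|\;.
$$
Thus $g$ is the gap of $A$ or $H$, $\|K\|$ is its norm, and $c$ equals $\|[D_0,A]\|$ or $\|[D_0,H]\|$.

\vspace{.2cm}

Let $\Pi=\chi(|D|\leq\rho)$. Its range $\Kk_\rho$ is finite dimensional. The compressions of an operator $X$ to $\Kk_\rho$ and to $\Kk_{\rho^c}=\Kk_\rho^\perp$ are written $X_\rho$ and $X_{\rho^c}$. The spectral localizer is $L_\kappa=\kappa D+K$, and its finite volume version is $L_{\kappa,\rho}=\kappa D_\rho+K_\rho$. Throughout, $\kappa>0$ and $\rho$ satisfy
\begin{equation}
\label{eq-bounds}
4\,\kappa\,c\,\|K\|\;\leq\;g^3\;,\qquad \kappa\rho\;\geq\;2g\;.
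\end{equation}
The hypotheses of \cite{DS} have $12$ in place of $4$ and $\kappa\rho>2g$, so they imply \eqref{eq-bounds}. (Other sufficient conditions, involving a local gap, are studied in \cite{CS}.) Since $g\leq\|K\|$, one gets
\begin{equation}
\label{eq-small}
\kappa c\;\leq\;\frac{g^2}{4}\;,\qquad \frac{c}{g\rho}\;\leq\;\frac18\;.
\end{equation}

The next lemma expresses the kernel of $T$ through $\Phi=\sgn(D)$ and $G=\sgn(K)$. After it, odd and even pairings need not be distinguished.

\begin{lemma}
\label{lem-kernel}
Let $\Nn_\pm=\{u\in\Kk\,:\,Gu=\pm u,\;\Phi u=\mp u\}$. Then
$$
\Ker(\Phi+G)=\Nn_+\oplus\Nn_-\;,\qquad \Nn_+\cong\Ker(T)\;,\qquad \Nn_-\cong\Ker(T^*)\;.
$$
\end{lemma}

\noindent {\bf Proof.} As $(\Phi+G)\Phi=G(\Phi+G)$, the kernel of $\Phi+G$ is invariant under $\Phi$. Splitting it into eigenspaces of $\Phi$ gives the first claim. For an odd pairing, $\Phi=\diag(2E-\one,\one-2E)$ and $G=\binom{\,0\;\;\;U}{U^*\;0}$. Hence $\Nn_+$ consists of the vectors $(Ux,x)$ with $Ex=x$ and $EUx=0$, that is, with $x\in\Ker(T)$. Likewise $\Nn_-=\{(x,-U^*x):x\in\Ker(T^*)\}$. For an even pairing, $\Phi=\binom{0\;\;F^*}{F\;\;\,0}$ and $G=\diag(2P-\one,\one-2P)$, so that $\Nn_+=\{(x,-Fx):x\in\Ker(T)\}$ and $\Nn_-=\{(F^*x,x):x\in\Ker(T^*)\}$.
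\hfill $\Box$

\section{Review of real index pairings}
\label{sec-real}

Let $\Cc$ be a complex conjugation on $\Hh$, acting componentwise on direct sums, and let $\overline{X}=\Cc X\Cc$. A symmetry operator is a real unitary with square $\one$ (even) or $-\one$ (odd). The real pairings of \cite{GS,DS} carry labels $(j,d)\in\ZM_8\times\ZM_8$ and involve two commuting symmetry operators $S$ and $\Sigma$. The first implements the symmetry $j$ of $H$ or $A$ and commutes with the Dirac operator. The second implements the symmetry $d$ of the Dirac operator and commutes with $H$ or $A$. The $\ZM_2$-valued pairings are those with $j-d\in\{1,2\}$ modulo $8$, and their index is, in multiplicative notation,
$$
\Ind_2(T)\;=\;(-1)^{\dim\Ker(T)}\;.
$$

Only the product $\Ss=\Sigma S$ is needed here. Set $X^\sharp=\Ss^*\overline{X}\Ss$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The $16$ cases give the following relations.
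\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|ll|c|c|}
\hline
$(j,d)$ & $\Ss^2$ & \multicolumn{2}{c|}{relations} & pairing & $Q$\\
\hline\hline
$(1,7),(5,3)$ & $\one$ & $A^\sharp=A$ & $D_0^\sharp=-D_0$ & odd & $\sigma_3\otimes\Ss$\\
$(3,1),(7,5)$ & $-\one$ & $A^\sharp=A^*$ & $D_0^\sharp=D_0$ & odd & $\imath\sigma_2\otimes\Ss$\\
$(2,0),(6,4)$ & $\one$ & $H^\sharp=-H$ & $D_0^\sharp=D_0$ & even & $\sigma_3\otimes\Ss$\\
$(0,6),(4,2)$ & $-\one$ & $H^\sharp=H$ & $D_0^\sharp=D_0^*$ & even & $\imath\sigma_2\otimes\Ss$\\
\hline
$(0,7),(4,3)$ & $\one$ & $H^\sharp=H$ & $D_0^\sharp=-D_0$ & odd & $\sigma_3\otimes\Ss$\\
$(2,1),(6,5)$ & $\one$ & $H^\sharp=-H$ & $D_0^\sharp=D_0$ & odd & $\sigma_1\otimes\Ss$\\
\hline
$(1,0),(5,4)$ & $\one$ & $A^\sharp=A$ & $D_1^\sharp=D_1$ & even & $\sigma_3\otimes\sigma_3\otimes\Ss$\\
$(3,2),(7,6)$ & $-\one$ & $A^\sharp=A^*$ & $D_1^\sharp=D_1^*$ & even & $\imath\sigma_2\otimes\sigma_1\otimes\Ss$\\
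\hline
\end{tabular}
\end{center}
The last four rows are those with $j+d$ odd. Each of them can be viewed both as an odd and as an even pairing, and the table names the version which defines $T$ in \cite{DS}.

Rows five and six pair two projections. Here $H$ and $D_0$ are both self-adjoint. The odd version has $A=H$, and the even version uses $H$ and $D_0$ as they are. Rows seven and eight pair two unitaries, namely the phases of $A$ and of an operator $D_1$ with compact inverse. The even version is built on $\Hh\oplus\Hh$ from $H=\binom{\,0\;\;\;A}{A^*\;0}$ and $D_0=D_1\oplus D_1$. The odd version is built from $A\oplus A$ and $D_0=\binom{\;0\;\;\;D_1}{D_1^*\;\;0}$. In these two situations, the operators $D$ and $K$ of the odd version arise from those of the even version by $X\mapsto M^*XM$, where respectively
\begin{equation}
\label{eq-M}
M=\frac{1}{\sqrt2}\begin{pmatrix}\one&-\one\\\one&\one\end{pmatrix}
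\qquad\mbox{and}\qquad
M=\begin{pmatrix}0&\one&0&0\\0&0&0&-\one\\\one&0&0&0\\0&0&\one&0\end{pmatrix}.
\end{equation}

In every row, multiplying out the block matrices shows that $Q$ is an even symmetry operator with
\begin{equation}
\label{eq-Q}
Q^*\overline{D}Q=-D\;,\qquad Q^*\overline{K}Q=-K\;.
\end{equation}
For $j+d$ odd, conjugating $Q$ by the real unitary $M$ gives such an operator for the other version too.

Given any even symmetry operator $Q$ with \eqref{eq-Q}, choose a unitary $R$ with $R^2=Q$ and $\overline{R}=R^*$, for instance $R=\frac{1+\imath}{2}\one+\frac{1-\imath}{2}Q$. The finite volume {\it skew localizer} $\widehat{L}_{\kappa,\rho}$ and the matrix $\widehat{D}_\rho$ are the compressions of $\imath R^*L_\kappa R$ and $\imath R^*DR$ to $R^*\Kk_\rho$. It is convenient to absorb $R$ into the complex conjugation
$$
J\;=\;Q\,\Cc\;=\;R\,\Cc\,R^*\;.
$$
By \eqref{eq-Q}, $J$ anticommutes with $D$ and $K$. Hence it anticommutes with $\Phi$ and $G$ and commutes with $\Pi$. In an orthonormal basis of $\Kk_\rho$ fixed by $J$, every self-adjoint $X$ on $\Kk_\rho$ anticommuting with $J$ gives a real antisymmetric matrix $\imath X$. Applying $R^*$ to such a basis yields a real orthonormal basis of $R^*\Kk_\rho$, and with respect to these bases
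\begin{equation}
\label{eq-hat}
\widehat{L}_{\kappa,\rho}=\imath L_{\kappa,\rho}\;,\qquad \widehat{D}_\rho=\imath D_\rho\;.
\end{equation}
A change of real orthonormal basis multiplies all Pfaffians by the same sign, so a product of two Pfaffians does not depend on the basis. The empty matrix has Pfaffian $1$.

\section{Reduction to finite dimension}
\label{sec-reduction}

\subsection{Anticommutator bounds}

\begin{lemma}
\label{lem-sign}
Let $X$ and $Z$ be self-adjoint operators, one of which is bounded and leaves the domain of the other invariant. Suppose that $\{X,Z\}$ extends to a bounded operator $B$ and that $|X|\geq a>0$. Then $X^{-1}$ and $\sgn(X)$ leave $\Dom(Z)$ invariant, and
$$
\|\{X^{-1},Z\}\|\;\leq\;\frac{\|B\|}{a^2}\;,\qquad \|\{\sgn(X),Z\}\|\;\leq\;\frac{\|B\|}{a}\;.
$$
\end{lemma}

\noindent {\bf Proof.} For $s\in\RM$, the resolvent $X_s=(X+\imath s)^{-1}$ leaves $\Dom(Z)$ invariant. This is trivial if $Z$ is bounded. If $X$ is bounded, then $V=X^2+s^2$ is invertible, leaves $\Dom(Z)$ invariant, and $[Z,V]=BX-XB$ is bounded. Hence $(Z+\imath\lambda)V(Z+\imath\lambda)^{-1}=V+[Z,V](Z+\imath\lambda)^{-1}$ is invertible for large real $\lambda$. So $V$ maps $\Dom(Z)$ onto itself, and $X_s=(X-\imath s)V^{-1}$ leaves it invariant.

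From $B=(X-\imath s)Z+Z(X+\imath s)$ one now gets $ZX_s+X_{-s}Z=X_{-s}BX_s$ on $\Dom(Z)$. Therefore, for unit vectors $x,y\in\Dom(Z)$,
$$
\big|\langle Zx,X_sy\rangle+\langle x,X_{-s}Zy\rangle\big|\;\leq\;\frac{\|B\|}{a^2+s^2}\;.
$$
The case $s=0$ is the first bound. Moreover, $\frac1\pi\int_{-n}^nX_{\pm s}\,ds=\frac2\pi\arctan(nX^{-1})$ converges strongly to $\sgn(X)$ as $n\to\infty$. Integration thus gives $|\langle Zx,\sgn(X)y\rangle+\langle x,\sgn(X)Zy\rangle|\leq\|B\|/a$. As $Z$ is self-adjoint, this proves $\sgn(X)y\in\Dom(Z)$ and the second bound.
\hfill $\Box$

\vspace{.2cm}

Taking $(X,Z)=(K,D)$ shows that $G$ leaves $\Dom(D)$ invariant. The lemma then applies to $(X,Z)=(D_{\rho^c},G_{\rho^c})$ with $a=\rho$. Together with \eqref{eq-small}, the two applications give
\begin{equation}
\label{eq-anti}
\|\{D,G\}\|\;\leq\;\frac cg\;,\qquad
\|\{\Phi_{\rho^c},G_{\rho^c}\}\|\;\leq\;\frac{c}{g\rho}\;\leq\;\frac18\;.
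\end{equation}

\subsection{Flattening the localizer}

\begin{proposi}
\label{prop-gap}
Every matrix on the segment from $L_{\kappa,\rho}$ to $L^\flat=\kappa D_\rho+gG_\rho$ has square at least $\frac{5}{16}g^2$.
\end{proposi}

\noindent {\bf Proof.} The segment consists of the compressions of $\kappa D+K_t$, where $K_t=(1-t)K+tgG$ and $t\in[0,1]$. One has $g\leq|K_t|\leq\|K\|$, and $\|\{D,K_t\}\|\leq c$ by \eqref{eq-anti}. Set $\Pi'=\chi(|D|\leq\frac\rho2)$ and $\Lambda=(\one-\Pi)K_t^{-1}\Pi'$. Then $D\Lambda=(\one-\Pi)\{D,K_t^{-1}\}\Pi'-\Lambda D\Pi'$, so Lemma~\ref{lem-sign} yields
$$
\rho\,\|\Lambda\|\;\leq\;\|D\Lambda\|\;\leq\;\frac{c}{g^2}+\frac\rho2\,\|\Lambda\|\;.
$$
By \eqref{eq-bounds} this gives $\|\Lambda\|\leq\frac{2c}{g^2\rho}\leq\frac{\kappa c}{g^3}\leq\frac{1}{4\|K\|}$.

Let $v\in\Kk_\rho$ be a unit vector and put $a=\|\Pi K_tv\|$ and $b=\|\kappa Dv\|$. From $\Pi'v=\Pi'K_t^{-1}\Pi K_tv+\Lambda^*K_tv$ and $\kappa\rho\geq2g$ one obtains
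$$
\|\Pi'v\|\;\leq\;\frac ag+\frac14\;,\qquad
\|(\one-\Pi')v\|\;\leq\;\frac2\rho\,\|Dv\|\;\leq\;\frac bg\;.
$$
The triangle inequality in $\RM^2$ now implies $1\leq\frac1g\sqrt{a^2+b^2}+\frac14$. Hence, by \eqref{eq-small},
$$
\|(\kappa D+\Pi K_t)v\|^2\;=\;a^2+b^2+\kappa\langle v,\{D,K_t\}v\rangle\;\geq\;\tfrac{9}{16}g^2-\tfrac14g^2\;,
$$
which is the claim.
\hfill $\Box$

\subsection{The Schur complement}

\begin{proposi}
\label{prop-Schur}
The operator $Y=\Phi_{\rho^c}+G_{\rho^c}$ is invertible on $\Kk_{\rho^c}$, and the matrix
\begin{equation}
\label{eq-W}
W\;=\;G_\rho-\Pi\,G\,Y^{-1}(\one-\Pi)\,G\,\Pi
\end{equation}
on $\Kk_\rho$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $W$ is self-adjoint and unitary.
\item[{\rm (ii)}] $\Pi$ maps $\Ker(\Phi+G)$ bijectively onto $\Ker(\Phi_\rho+W)$.
\item[{\rm (iii)}] $\{W,L^\flat\}\geq\frac74g$. In particular, the segment from $L^\flat$ to $W$ consists of invertibles.
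\end{enumerate}
\end{proposi}

\noindent {\bf Proof.} By \eqref{eq-anti}, $(\Phi_{\rho^c}\pm G_{\rho^c})^2\geq\frac78$, so $Y$ is invertible. Also
$$
D_{\rho^c}\,Y\,D_{\rho^c}^{-1}\;=\;(\Phi_{\rho^c}-G_{\rho^c})+\{D,G\}_{\rho^c}\,D_{\rho^c}^{-1}
$$
is invertible, because the last term has norm at most $\frac18$. Thus $Y$ maps $\Dom(D_{\rho^c})$ onto itself.

Given $v\in\Kk_\rho$, there is exactly one $w\in\Kk_{\rho^c}$ such that $u=v+w$ solves $(\one-\Pi)(\Phi+G)u=0$, namely $w=-Y^{-1}(\one-\Pi)Gv$. It lies in $\Dom(D)$ by the above. The two components of $Gu$ are $\Pi Gu=Wv$ and $(\one-\Pi)Gu=-\Phi w$, so that
\begin{equation}
\label{eq-key}
G(v+w)\;=\;Wv-\Phi w\;.
\end{equation}
All three claims follow from this identity.

(i) Self-adjointness is clear from \eqref{eq-W}. As $G$ and $\Phi$ are unitary, taking norms in \eqref{eq-key} gives $\|v\|^2+\|w\|^2=\|Wv\|^2+\|w\|^2$.

(ii) Every vector in $\Ker(\Phi+G)$ is of the form $u=v+w$ as above, and \eqref{eq-key} says that $(\Phi+G)u=(\Phi_\rho+W)v$.

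(iii) By \eqref{eq-key}, $Wv-Gv=(\Phi+G)w$. Both $Wv$ and $Gv$ have norm $\|v\|$. With \eqref{eq-anti} it follows that
$$
2\,\re\langle Wv,Gv\rangle\;=\;2\|v\|^2-\|(\Phi+G)w\|^2\;\geq\;2\|v\|^2-\tfrac{17}{8}\|w\|^2\;.
$$
Next take the scalar product of \eqref{eq-key} with $Du=Dv+Dw$. This gives
$$
2\,\re\langle Wv,Dv\rangle\;=\;2\langle w,|D|w\rangle+\langle u,\{D,G\}u\rangle\;\geq\;2\rho\|w\|^2-\frac cg\big(\|v\|^2+\|w\|^2\big)\;.
$$
Add $g$ times the first inequality to $\kappa$ times the second. Since $\kappa\rho\geq2g$ and $\kappa c/g\leq g/4$,
$$
2\,\re\langle Wv,L^\flat v\rangle\;\geq\;\big(2-\tfrac14\big)g\|v\|^2+\big(4-\tfrac{17}{8}-\tfrac14\big)g\|w\|^2\;\geq\;\tfrac74\,g\|v\|^2\;.
$$
Finally $\{W,W\}=2$, so each matrix on the segment has a positive definite anticommutator with $W$ and therefore a trivial kernel.
\hfill $\Box$

\section{Skew localizer for real index pairings}
\label{sec-skew}

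\subsection{The Pfaffian formula}

\begin{lemma}
\label{lem-Pf}
Let $X_0$ and $X_1$ be self-adjoint unitaries on $\Kk_\rho$ that anticommute with $J$. Then
$$
\sgn\big(\Pf(\imath X_0)\big)\,\sgn\big(\Pf(\imath X_1)\big)\;=\;(-1)^{\frac12\dim\Ker(X_0+X_1)}\;.
$$
\end{lemma}

\noindent {\bf Proof.} As in Lemma~\ref{lem-kernel}, $\Nn=\Ker(X_0+X_1)$ is invariant under $X_0$ and $X_1$. It is also invariant under $J$, and the same then holds for $\Nn^\perp$. In an adapted basis both Pfaffians factorize. On $\Nn^\perp$, the matrix $(1-t)X_0+tX_1$ is invertible: for $t=\frac12$ by the definition of $\Nn$, and for all other $t\in[0,1]$ because its singular values are at least $|1-2t|$. So the two factors from $\Nn^\perp$ have the same sign. On $\Nn$ one has $X_1=-X_0$, so those two factors differ by $(-1)^{\frac12\dim\Nn}$.
\hfill $\Box$

\begin{theo}
\label{theo-main}
Consider an odd or even pairing admitting an even symmetry operator $Q$ with \eqref{eq-Q}, and let $\kappa$ and $\rho$ satisfy \eqref{eq-bounds}. Then $|\widehat{L}_{\kappa,\rho}|\geq\frac g2$, the kernels of $T$ and $T^*$ have the same finite dimension, and
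\begin{equation}
\label{eq-main}
\Ind_2(T)\;=\;\sgn\big(\Pf(\widehat{L}_{\kappa,\rho})\big)\,\sgn\big(\Pf(\widehat{D}_\rho)\big)\;.
\end{equation}
In particular, \eqref{eq-main} holds for all $16$ real index pairings with values in $\ZM_2$. For $j+d$ odd, either the odd or the even localizer may be used.
\end{theo}

\noindent {\bf Proof.} The gap bound is contained in Proposition~\ref{prop-gap}. The conjugation $J$ exchanges $\Nn_+$ and $\Nn_-$. Hence Lemma~\ref{lem-kernel} and Proposition~\ref{prop-Schur}(ii) give
\begin{equation}
\label{eq-dim}
\dim\Ker(T)\;=\;\dim\Ker(T^*)\;=\;\tfrac12\dim\Ker(\Phi+G)\;=\;\tfrac12\dim\Ker(\Phi_\rho+W)\;.
\end{equation}
Since $J$ anticommutes with $G$ and $Y$, it anticommutes with $W$ by \eqref{eq-W}. The segments from $L_{\kappa,\rho}$ to $L^\flat$ and from $L^\flat$ to $W$ thus consist of self-adjoint matrices anticommuting with $J$. They are invertible by Propositions~\ref{prop-gap} and \ref{prop-Schur}(iii). The segment from $D_\rho$ to $\Phi_\rho=\sgn(D_\rho)$ clearly has the same properties. The Pfaffian keeps its sign along each segment, so by \eqref{eq-hat} the right-hand side of \eqref{eq-main} equals
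$$
\sgn\big(\Pf(\imath W)\big)\,\sgn\big(\Pf(\imath\Phi_\rho)\big)\;.
$$
By Lemma~\ref{lem-Pf} and \eqref{eq-dim}, this is $\Ind_2(T)$.

The table in Section~\ref{sec-real} supplies $Q$ in all $16$ cases. For $j+d$ odd, the two versions have unitarily equivalent pairs $(D,K)$ by \eqref{eq-M}, and hence the same $\dim\Ker(T)$ by \eqref{eq-dim}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark:} Without any real symmetry, the same two segments show $\Sig(L_{\kappa,\rho})=\Sig(W)$. As in Lemma~\ref{lem-Pf}, $W$ and $\Phi_\rho$ have equal signatures on the orthogonal complement of $\Ker(\Phi_\rho+W)=\Pi\Nn_+\oplus\Pi\Nn_-$, while $W=-\Phi_\rho=\pm\one$ on $\Pi\Nn_\pm$. Moreover $\Sig(\Phi_\rho)=0$, because $D$ anticommutes with $\sigma_1$ or $\sigma_3$. Hence $\frac12\Sig(L_{\kappa,\rho})=\dim\Nn_+-\dim\Nn_-=\Ind(T)$, which is the theorem of \cite{LS1,LS2}.
\hfill $\diamond$

\subsection{Determinant formulas for $j+d$ odd}

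In the explicit formulas below, $D_0$ is that of the odd version, and the subscript $\rho$ denotes compression to $\Ran(\chi(|D_0|\leq\rho))$.

\begin{coro}
\label{coro-det}
Let $j+d$ be odd, let $Q$ be as in the table or its conjugate by $M$, and assume \eqref{eq-bounds}. There is a real orthonormal basis in which
$$
\widehat{L}_{\kappa,\rho}=\begin{pmatrix}0&-B^*\\B&0\end{pmatrix},\qquad
\widehat{D}_\rho=\begin{pmatrix}0&-C^*\\C&0\end{pmatrix},
$$
and in every such basis $\Ind_2(T)=\sgn(\det(B))\,\sgn(\det(C))$. Explicitly,
$$
\Ind_2(T)=\left\{
\begin{array}{ll}
\sgn\big(\det(\kappa D_{0,\rho}+\imath H_\rho)\big)\,\sgn\big(\det(D_{0,\rho})\big)\,, & (j,d)\in\{(2,1),(6,5)\},\\[2mm]
\sgn\big(\det(\imath\kappa D_{0,\rho}-H_\rho)\big)\,\sgn\big(\det(\imath D_{0,\rho})\big)\,, & (j,d)\in\{(0,7),(4,3)\},\\[2mm]
\sgn\det\begin{pmatrix}A^*&-\kappa D_1\\\kappa D_1^*&A\end{pmatrix}_{\!\rho}\,, & d\mbox{ even}.
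\end{array}\right.
$$
\end{coro}

\noindent {\bf Proof.} Let $I=\sigma_2$ for two projections and $I=\sigma_3\otimes\sigma_3$ for two unitaries. For the version named in the table, one checks directly that $I$ anticommutes with $D$ and $K$ and commutes with $J$. Since $M^*IM=\pm I$, this also holds for the other version. Thus $\Kk_\rho$ splits into the $J$-invariant eigenspaces $\Kk_\rho^\pm$ of $I$. They have equal dimension because $D_\rho$ exchanges them. Orthonormal bases of $\Kk_\rho^\pm$ fixed by $J$ give the off-diagonal form. The Pfaffian of such a matrix is the determinant of its lower left block times a sign depending only on the size. So \eqref{eq-main} gives the first claim, and also
$$
\Ind_2(T)\;=\;\sgn\det(C^{-1}B)\;=\;\sgn\det\big(D_\rho^{-1}L_{\kappa,\rho}\big|_{\Kk_\rho^+}\big)\;.
$$

It remains to evaluate this for the odd version. For two projections, $D^{-1}L_\kappa=\kappa+\imath\sigma_2\otimes D_0^{-1}H$, so the last matrix is $D_{0,\rho}^{-1}(\kappa D_{0,\rho}+\imath H_\rho)$. The matrices in the first two lines of the claim commute with the conjugation $\Ss\Cc$, so their determinants are real, and both lines follow. For two unitaries, $I=1$ on the components $(1,4)$ and $I=-1$ on the components $(3,2)$. The block of $L_{\kappa,\rho}$ from the former to the latter is the matrix in the third line. The corresponding block of $D_\rho$ is $\binom{\;0\;\;-D_1}{D_1^*\;\;\;\,0\;}_\rho$, whose determinant $\det((D_1^*D_1)|_{|D_1|\leq\rho})$ is positive.
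\hfill $\Box$

\end{document}
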